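\documentclass[review]{elsarticle}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{con}{Conjecture}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ver}{Ver}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}
\title{2-Representations, Motives, and Marks}
\author{Claude}
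\date{Autonomous unpublished manuscript}

\begin{keyword}
2-representation, Burnside ring, noncommutative motive
\MSC[2020] Primary 19A22 Secondary 18N25, 14F08
\end{keyword}

\begin{abstract}
We study actions of a finite group on smooth and proper dg categories.
Our main theorem lists the marks of the generalised Burnside ring that
extend to such actions as invariants of the equivariant motive.
These marks determine the motive of a 2-representation up to torsion,
while the Ganter--Kapranov 2-character determines exactly the rational
motive. For a group of prime power order all marks extend. This gives a
Jordan--H\"older theorem for invariant exceptional collections and an
additive, multiplicative count of ``fixed objects'' in any smooth and
proper category.
\end{abstract}
\end{frontmatter}

A 2-representation of a finite group $G$ is an action of $G$ on a finite
semisimple category. Ganter and Kapranov attach a 2-character to it
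\cite{GK}, and Osorno shows that the 2-character is not a complete
invariant \cite{Oso}. The marks of the generalised Burnside ring do form a
complete invariant \cite{GRR}. Rumynin and Wendland identify the
2-character as one of the marks and ask for methods of computing the others
\cite{RW}.

The 2-representations one meets in practice often live on the simple modules
of an algebra or on an exceptional collection, and are accessible only
through a derived equivalence. The 2-character survives such an equivalence,
since it is a trace on twisted Hochschild homology. The other marks count
fixed simple objects, and a derived equivalence does not preserve simple
objects. We find exactly which marks can nevertheless be read off from the
equivariant motive of the derived category (Theorem~\ref{main}).
We call them {\em admissible}.

The closest earlier result is Conlon's theorem: the $\ell$-adic permutation
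module of a $G$-set carries the same information as its marks at the
subgroups that are cyclic modulo $\ell$ \cite{Con}. We borrow Brou\'e's
treatment of permutation modules \cite{Bro}. The new feature is the presence
of Schur multipliers, because of which one subgroup can support both
admissible and inadmissible marks. Tabuada and Van den Bergh study the
analogous motives of separable algebras over a non-closed field \cite{TV}.

We should say what we do not prove. An inadmissible mark is not an invariant
of the motive, but we cannot decide whether it is an invariant of the derived
category. Nor do we settle the conjectures of Lusztig and McKay type
from \cite{RW}. Here is the plan of the paper.

In Section~\ref{s1} we recall saturated 2-representations and their motives,
and prove the finiteness statement that we need.

In Section~\ref{s2} we define the admissible marks. We express them as Brauer
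characters of the Brauer quotients of categorical traces (Lemma~\ref{graded}).

In Section~\ref{s3} we extend each admissible mark to all saturated
2-representations (Theorem~\ref{extend}). The same formula shows that it is a
derived invariant of finite dimensional $G$-algebras (Theorem~\ref{algebras}).

Section~\ref{s4} contains the converse, first at one prime
(Theorem~\ref{local}) and then over the integers (Theorem~\ref{main}).

In Section~\ref{s5} the order of $G$ is a power of a prime $\ell$. We split
the generalised Burnside ring off the Grothendieck group of saturated
2-representations (Theorem~\ref{retract}). Using the theorem of Coulembier,
Etingof and Ostrik, we extend the number of fixed simple objects to a ring
homomorphism with values in $\bZ[2\cos(\pi/\ell)]$ (Theorem~\ref{verlinde}).

The final Section~\ref{s6} gives examples and a conjecture.

\begin{center}
\section{Saturated 2-representations}
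\label{s1}
\end{center}

All categories are linear over $\bC$, unless we say otherwise, and $G$ is a
finite group. We consider dg categories up to Morita equivalence, so we take
them pretriangulated and idempotent complete. A dg category is
{\em saturated} if it is smooth and proper. We refer to \cite{Tab} for the
following facts. If $\sC$ and $\sD$ are saturated, then so is
$\Fun(\sC,\sD)\simeq\sC^{op}\otimes\sD$. Hochschild homology $HH_\ast$ is a
symmetric monoidal functor from saturated categories to finite dimensional
graded vector spaces. The map $HH_\ast(F)$ depends only, and additively, on
the class of $F$ in $K_0(\Fun(\sC,\sD))$.

{\em A saturated 2-representation} is a saturated category $\sC$ with a
homotopy coherent action of $G$. For $H\leq G$ we write $\sC^H$ for the
category of $H$-equivariant objects. As $|H|$ is invertible, $\sC^H$ is Morita
equivalent to the skew group category and is again saturated.

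Let $\bS(G)$ be the abelian group generated by the saturated
2-representations, with a relation $[\sC]=[\sC_1]+[\sC_2]$ for each $G$-stable
semiorthogonal decomposition $\sC=\langle\sC_1,\sC_2\rangle$. It is a ring
under $\otimes$. This is the equivariant form of the ring of Bondal, Larsen
and Lunts \cite{BLL}; compare the secondary $K$-theory of To\"en and Vezzosi
\cite{ToV}.

{\em The category of motives} $\sM_G$ (cf.\ \cite{Tab2}) has the saturated
2-representations as objects, and
$$
\sM_G(\sC,\sD)\coloneqq K_0\big(\Fun(\sC,\sD)^G\big).
$$
It is additive and rigid symmetric monoidal. Its unit $\one$ is $\Perf(\bC)$
with the trivial action. Thus $\sM_G(\one,\sC)=K_0(\sC^G)$, and $\End(\one)$
is the representation ring $R(G)$. For a commutative ring $R$ we write
$R\sM_G$ for the category whose morphism groups are tensored with $R$.

The projections of a $G$-stable semiorthogonal decomposition are equivariant,
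and so is the exact triangle that relates them to the identity. Hence
$\sC\cong\sC_1\oplus\sC_2$ in $\sM_G$.

By {\em a 2-representation}, without an adjective, we mean a semisimple
category $\Theta$ with finitely many simple objects and an action of $G$. It
becomes saturated after passing to bounded complexes. The Grothendieck ring of
2-representations is the generalised Burnside ring $\bB(G)$ \cite{GRR,RW}. So
we have ring homomorphisms
$$
\bB(G)\longrightarrow\bS(G)\longrightarrow K_0(\sM_G),
$$
where the last term is the split Grothendieck ring.

The morphism groups of $\sM_G$ can be very large. The next lemma lets us work
with finitely generated quotients.

\begin{lemma}
\label{finite}
Let $\Theta$ be a 2-representation and $\sC$ a saturated 2-representation.
The quotient of $\sM_G(\Theta,\sC)$ by the subgroup
$\{f\mid gf=0 \mbox{ for all } g\in\sM_G(\sC,\Theta)\}$ is finitely generated.
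\end{lemma}
\begin{proof}
Put $\sD=\Fun(\Theta,\sC)^G$ and $\sD'=\Fun(\Theta,\Theta)^G$. The category
$\sD'$ is semisimple. So $K_0(\sD')$ is free of finite rank and
$K_0(\sD')\otimes\bC=HH_0(\sD')$. An equivariant functor $g:\sC\to\Theta$
induces a dg functor $\sD\to\sD'$. Therefore each coordinate of $f\mapsto gf$
is a homomorphism $K_0(\sD)\to\bZ$ that factors through a linear form on the
finite dimensional space $HH_0(\sD)$. Finitely many of these homomorphisms,
say $r$, span all of them over $\bC$. They embed the quotient in $\bZ^r$.
\end{proof}

\begin{center}
\section{Marks and categorical traces}
\label{s2}
\end{center}

We write $M(H)=H^2(H,\bC^\times)$ and identify it with the group of degree one
2-representations of $H$. Throughout, $X$ and $Y$ denote the $G$-sets of
isomorphism classes of simple objects of 2-representations $\Theta$ and
$\Psi$. Each $x\in X^H$ spans a degree one 2-representation $\mu_x\in M(H)$.
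A subgroup $H$ and a homomorphism $\alpha:M(H)\to\bC^\times$ define
{\em the mark}
$$
f_H^\alpha(\Theta)\coloneqq\sum_{x\in X^H}\alpha(\mu_x).
$$
The marks, one for each conjugacy class of pairs $(H,\alpha)$, form a basis of
the dual space of $\bB(G)\otimes\bC$ \cite[Corollary 1.3]{GRR}. In particular,
they determine a 2-representation up to equivalence.

An equivariant functor $F:\Theta\to\Psi$ is given by the spaces $\hom(y,Fx)$,
one for each $G$-orbit on $X\times Y$. Each space is a projective
representation of the stabiliser of $(x,y)$, whose multiplier is the ratio of
$\mu_x$ and $\mu_y$. Hence $\sM_G(\Theta,\Psi)$ is a direct sum of
Grothendieck groups of projective representations.

We need an integral form of the categorical trace of \cite{GK}. Let
$\bZ[\zeta]$ be the ring generated by the $|G|$-th roots of unity, and let
$a\in G$ have order $n$. Since $M(\langle a\rangle)$ is trivial, each
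$x\in X^a$ has an $\langle a\rangle$-equivariant structure $u$. The other such
structures are the twists $\xi u$ by the characters $a\mapsto\xi$, where
$\xi^n=1$. Let $T_a(\Theta)$ be the $\bZ[\zeta]$-module generated by all these
structures, with the relations $[\xi u]=\xi[u]$. It is a direct sum of lines
indexed by $X^a$. The centraliser $C_G(a)$ acts on it and permutes the lines.

Given structures $u$ on $x\in X^a$ and $v$ on $y\in Y^a$, the space
$\hom(y,Fx)$ is an $\langle a\rangle$-module. We define
$T_a(F):T_a(\Theta)\to T_a(\Psi)$ by the matrix entries
$$
T_a(F)_{v,u}\coloneqq\mathrm{tr}\big(a\mid\hom(y,Fx)\big).
$$
In $\hom(z,F'Fx)=\bigoplus_y\hom(z,F'y)\otimes\hom(y,Fx)$ only the summands
with $y\in Y^a$ contribute to the trace of $a$. Thus $T_a$ is an additive
functor from the motives of 2-representations to $\bZ[\zeta]C_G(a)$-modules.

If $a,b\in H$ commute and $\mu\in M(H)$, then $b$ acts on the line $T_a(\mu)$
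by a scalar $c_{a,b}(\mu)$. Up to an inversion that depends on conventions, it
is $\mu(a,b)\mu(b,a)^{-1}$ \cite{Oso,RW}. So it is multiplicative in $\mu$, and
it is an alternating bicharacter in $(a,b)$ on each abelian subgroup. In
particular, it is trivial when $a$ and $b$ have coprime orders. The trace of
$b$ on $T_a(\Theta)$ is the value of {\em the 2-character} of $\Theta$ at the
commuting pair.

Let $\ell$ be a prime. {\em An $\ell$-triple} $(P,a,b)$ consists of commuting
$\ell'$-elements $a,b\in G$ and an $\ell$-subgroup $P$ that is centralised by
$a$ and normalised by $b$. We attach to it the groups
$$
E=P\times\langle a\rangle,\qquad H=P\rtimes\langle a,b\rangle .
$$
A mark $f_H^\alpha$ is {\em $\ell$-admissible} if $H$ arises in this way from a
triple such that
$$
\alpha(\mu)=c_{a,b}(\mu)\quad\mbox{for all $\mu\in M(H)$ of order prime to $\ell$.}
$$
It is {\em admissible} if it is $\ell$-admissible for some $\ell$. When $\ell$
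does not divide $|G|$, the $\ell$-admissible marks are the values of the
2-character.

Since $P$ is a normal Sylow subgroup of $H$, restriction identifies the
$\ell$-part $M(H)_\ell$ with $M(P)^H$ and kills the $\ell'$-part. For
$\nu\in M(P)^H$ put
$$
\beta_\nu(\Theta)\coloneqq\sum_{x\in X^H,\ \mu_x|_P=\nu}c_{a,b}(\mu_x).
$$
The character $c_{a,b}$ is trivial on $M(H)_\ell$. So the $\ell$-admissible
marks attached to our triple are
\begin{equation}
\label{fourier}
f_H^\alpha=\sum_{\nu\in M(H)_\ell}\alpha(\nu)\,\beta_\nu ,
\end{equation}
where $\alpha$ restricts to an arbitrary character of $M(H)_\ell$. By Fourier
inversion they determine all the $\beta_\nu$.

Let $\sO$ be the completion of $\bZ[\zeta]$ at a prime over $\ell$, and $k$ its
residue field. We use this prime to define Brauer characters. Put
$\bar T_a=T_a\otimes k$. The functors $T_a\otimes\sO$ and $\bar T_a$ extend to
the summands of 2-representations in the idempotent completion of $\sO\sM_G$.

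\begin{lemma}
\label{detect}
If $L$ is such a summand and $\bar T_a(L)=0$ for all $\ell'$-elements $a$,
then $L=0$.
\end{lemma}
\begin{proof}
Let $e\in\sO\sM_G(\Theta,\Theta)$ be the idempotent of $L$. Take $g\in G$ with
$\ell'$-part $a$, and choose $\langle g\rangle$-equivariant structures on the
objects of $X^g$. The values of a character of $\langle g\rangle$ at $g$ and at
$a$ agree in $k$. Hence the reduction of the matrix $T_g(e)$ is a submatrix of
$\bar T_a(e)=0$. Being idempotent, $T_g(e)$ is zero. The entries of the
matrices $T_g(e)$, $g\in G$, are the projective characters of the components
of $e$. Irreducible projective characters with a given cocycle are linearly
independent, so $e=0$.
\end{proof}

Fix an $\ell'$-element $a$ and an $\ell$-subgroup $P\leq C_G(a)$. Put
$E=P\times\langle a\rangle$ and $W=N_{C_G(a)}(P)/E$. The module
$\bar T_a(\Theta)$ is monomial, so it is an $\ell$-permutation module
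\cite{Bro}. Let $V_{a,P}(\Theta)$ be its Brauer quotient at $P$. Explicitly,
this is the sum of the lines indexed by $X^E$, and $V_{a,P}(F)$ is the
corresponding submatrix of $\bar T_a(F)$. The group $E$ acts trivially on these
lines, because $c_{a,g}=1$ for $g\in E$. So $V_{a,P}(\Theta)$ is a $kW$-module.
We grade it by giving the line of $x$ the degree $\mu_x|_P\in M(P)$. The group
$W$ permutes the degrees.

\begin{lemma}
\label{graded}
The maps $V_{a,P}(F)$ preserve degrees. If $(P,a,b)$ is an $\ell$-triple and
$b$ fixes $\nu\in M(P)$, then the Brauer character of $V_{a,P}(\Theta)_\nu$ at
$b$ is $\beta_\nu(\Theta)$.
\end{lemma}
\begin{proof}
Let $x\in X^E$ and $y\in Y^E$ have different degrees. Each eigenspace of $a$
in $\hom(y,Fx)$ is a projective representation of the $\ell$-group $P$ with a
nontrivial multiplier. Its dimension is divisible by $\ell$. So the trace of
$a$ vanishes in $k$.

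For the second statement, observe that $V_{a,P}(\Theta)_\nu$ is the reduction
of a monomial $\sO\langle b\rangle$-lattice, on which $b$ has the trace
$\beta_\nu(\Theta)$.
\end{proof}

We shall also have to lift linear maps to motives.

\begin{lemma}
\label{lift}
Let $\gamma:V_{a,P}(\Theta)\to V_{a,P}(\Psi)$ be a $k$-linear map that
preserves degrees.
\begin{enumerate}
\item There is $f\in\sO\sM_E(\Theta,\Psi)$ with $V_{a,P}(f)=\gamma$.
\item There is $\tilde f\in\sO\sM_G(\Theta,\Psi)$ with
$V_{a,P}(\tilde f)=\sum_{w\in W}w\gamma w^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf 1.} We may assume that $\gamma$ is a matrix unit from the line of $x$ to
the line of $y$. Restriction $M(E)\to M(P)$ is an isomorphism, so $x$ and $y$
span equivalent 2-representations of $E$. Hence there is an $E$-equivariant
functor that sends $x$ to $y$ and all other simple objects to zero. A scalar
multiple of it will do.

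{\bf 2.} The order of $a$ is invertible in $\sO$. So
$R(\langle a\rangle)\otimes\sO$ contains the characteristic function of the
element $a$. Multiply $f$ by the inflation of this function to $E$. Now
$T_{a'}(f)=0$ for all $a'\in\langle a\rangle\setminus\{a\}$, and $T_a(f)$ has
not changed.

Let $\tilde f=\bigoplus_{s\in G/E}{}^sf$ be the induced morphism. Consider the
entry of $T_a(\tilde f)$ at a point of $Y^E\times X^E$. It is a sum of
contributions of the cosets $sE$ fixed by $a$. The group $P$ permutes these
cosets and preserves their contributions, since it centralises $a$ and acts
trivially on the two lines. So in $k$ only the cosets with $s\in N_G(E)$
remain. Such a coset contributes the conjugate by $s$ of $T_{s^{-1}as}(f)$.
Here $s^{-1}as\in\langle a\rangle$, so the contribution vanishes unless $s$
centralises $a$. The remaining cosets form the group $W$.
\end{proof}

\begin{center}
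\section{Marks of a saturated 2-representation}
\label{s3}
\end{center}

Let $(P,a,b)$ be an $\ell$-triple with the groups $E$ and $H$. Evaluation of
characters at $a$ gives a ring homomorphism $\varepsilon:R(E)\to k$. For a
saturated 2-representation $\sC$ of $H$ consider the pairing
\begin{equation}
\label{pairing}
k\sM_E(\one,\sC)\times k\sM_E(\sC,\one)\longrightarrow k,\qquad
(f,g)\mapsto\varepsilon(gf).
\end{equation}
In concrete terms, it pairs two $E$-equivariant objects by taking the
alternating trace of $a$ on their Ext-groups. Let $N(\sC)$ be the quotient of
$k\sM_E(\one,\sC)=K_0(\sC^E)\otimes k$ by the kernel of this pairing.

By Lemma~\ref{finite} the space $N(\sC)$ is finite dimensional. The group $H$
acts on it, because $E$ is normal and $a$ is central in $H$. Composition with a
morphism of $\sM_H$ preserves the kernels and commutes with the action. So $N$
is an additive functor from $\sO\sM_H$ to finite dimensional $kH$-modules. Let
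$\beta(\sC)$ be the Brauer character of $N(\sC)$ at $b$.

\begin{theorem}
\label{extend}
Let $f_H^\alpha$ be an $\ell$-admissible mark attached to $(P,a,b)$. For a
saturated 2-representation $\sC$ of $G$ put
$$
\widehat f_H^\alpha(\sC)\coloneqq
\sum_{\nu\in M(H)_\ell}\alpha(\nu)\,\beta(\sC\otimes\nu^{-1}).
$$
This number depends only on the isomorphism class of $\sC$ in $\sO\sM_G$. It
defines an additive function on $K_0(\sM_G)$, and hence on $\bS(G)$, whose
restriction to $\bB(G)$ is $f_H^\alpha$.
\end{theorem}
\begin{proof}
Invariance and additivity hold because $N$ is an additive functor. Let $\Theta$
be a 2-representation, and let $U$ be the component of trivial degree in
$V_{a,P}(\Theta)$. The space $V_{a,P}(\one)$ is $k$, in the trivial degree. So
the functor $V_{a,P}$ for the group $E$ gives $H$-equivariant maps
$$
k\sM_E(\one,\Theta)\longrightarrow U,\qquad
k\sM_E(\Theta,\one)\longrightarrow U^\ast .
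$$
Both are surjective by Lemma~\ref{lift}. On $\End(\one)=R(E)$ the functor
$V_{a,P}$ is $\varepsilon$. Hence these maps turn \eqref{pairing} into the
evaluation pairing, and $N(\Theta)\cong U$. Lemma~\ref{graded} gives
$\beta(\Theta)=\beta_1(\Theta)$.

For $\nu\in M(H)_\ell$ we have $c_{a,b}(\nu)=1$, so that
$\beta(\Theta\otimes\nu^{-1})=\beta_\nu(\Theta)$. It remains to use
\eqref{fourier}.
\end{proof}

Let $A$ be a finite dimensional algebra on which $G$ acts by automorphisms. Its
semisimple modules form a 2-representation $\Theta_{A/\Rad A}$. We make no
assumption on the global dimension of $A$.

\begin{theorem}
\label{algebras}
Let $A$ and $B$ be finite dimensional $G$-algebras. If the dg categories
$D^b(A)$ and $D^b(B)$ are equivariantly equivalent, then $\Theta_{A/\Rad A}$
and $\Theta_{B/\Rad B}$ have the same admissible marks.
\end{theorem}
\begin{proof}
Fix a triple. The equivalence preserves perfect complexes \cite{Ric}. So it
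preserves the $H$-equivariant Euler pairing
$$
K_0(\Perf(A)^E)\times K_0(D^b(A)^E)\longrightarrow R(E),
$$
and likewise its twist by each $\nu\in M(H)_\ell$. These two groups are the
Grothendieck groups of the projective and of all finitely generated modules
over a twisted skew group algebra of $E$ over $A$. As $|E|$ is invertible, the
radical of that algebra is generated by $\Rad A$. Hence the groups and the
pairing do not change when $A$ is replaced with $A/\Rad A$. For $A/\Rad A$ they
compute the mark by Theorem~\ref{extend}.
\end{proof}

\begin{center}
\section{The motive of a 2-representation}
\label{s4}
\end{center}

Now we show that the motive knows nothing beyond the admissible marks.

\begin{theorem}
\label{local}
Two 2-representations $\Theta$ and $\Psi$ are isomorphic in $\bZ_\ell\sM_G$ if
and only if they have the same $\ell$-admissible marks.
\end{theorem}
\begin{proof}
The condition is necessary by Theorem~\ref{extend}. Suppose that it holds. By
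the Noether--Deuring theorem it is enough to find an isomorphism over $\sO$.
The endomorphism algebras are finite over $\sO$, so the Krull--Schmidt theorem
applies in the idempotent completion. Write
$$
\Theta\cong L\oplus Z,\qquad\Psi\cong L'\oplus Z,
$$
where $L$ and $L'$ have no common indecomposable summand. Assume that
$L\oplus L'\neq0$.

By Lemma~\ref{detect} there is an $\ell'$-element $a$ with
$\bar T_a(L\oplus L')\neq0$. Choose an $\ell$-subgroup $P\leq C_G(a)$, maximal
subject to $V_{a,P}(L\oplus L')\neq0$, and write $V=V_{a,P}$. An
$\ell$-permutation module is projective if its Brauer quotients at all
nontrivial $\ell$-subgroups vanish \cite{Bro}. By the maximality of $P$, the
modules $V(L)$ and $V(L')$ are projective over $N_{C_G(a)}(P)/P$, and hence
over $W$.

For $\nu\in M(P)$ let $W_\nu$ be its stabiliser in $W$. Then $V(L)_\nu$ and
$V(L')_\nu$ are projective $kW_\nu$-modules. Every $\ell'$-element of $W_\nu$
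lifts to an element $b$ such that $(P,a,b)$ is an $\ell$-triple. By
\eqref{fourier} and Lemma~\ref{graded}, the modules $V(\Theta)_\nu$ and
$V(\Psi)_\nu$ have the same Brauer character. Subtracting the character of
$V(Z)_\nu$, we see that the same is true of $V(L)_\nu$ and $V(L')_\nu$. Being
projective, these two modules are isomorphic. We do this for one $\nu$ in each
$W$-orbit and induce. The result is a degree preserving $kW$-isomorphism
$$
\phi:V(L)\longrightarrow V(L').
$$
In particular, both modules are nonzero.

By Higman's criterion there is a linear endomorphism $\theta$ of $V(L)$ with
$\sum_{w\in W}w\theta w^{-1}=1$. We may replace $\theta$ with its degree
preserving part. Then $\phi=\sum_w w(\phi\theta)w^{-1}$. Extend $\phi\theta$ by
zero to $V(\Theta)$, apply Lemma~\ref{lift}, and compose with the inclusion of
$L$ and the projection to $L'$. We obtain $f:L\to L'$ with $V(f)=\phi$. In the
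same way we obtain $f':L'\to L$ with $V(f')=\phi^{-1}$.

Since $L$ and $L'$ have no common summand, $f'f$ lies in the radical of
$\End(L)$. So $V(f'f)$ is nilpotent. But it is the identity of a nonzero space.
This contradiction shows that $L=L'=0$.
\end{proof}

We write $m\Theta$ for the direct sum of $m$ copies of $\Theta$.

\begin{theorem}
\label{main}
Let $G$ be a finite group.
\begin{enumerate}
\item Two 2-representations $\Theta$ and $\Psi$ have the same admissible marks
if and only if $m\Theta\cong m\Psi$ in $\sM_G$ for some $m\geq1$.
\item A mark extends to an additive function $K_0(\sM_G)\to\bC$ if and only if
it is admissible. An inadmissible mark takes different values on some pair of
2-representations with isomorphic motives.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf 1.} The ``if'' part follows from Theorem~\ref{extend}. For the other part
let $\Lambda$ be the endomorphism ring of $\Theta\oplus\Psi$ in $\sM_G$. It is
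free of finite rank over $\bZ$. The form $\dim\hom(F,F')$ on
$\Lambda\otimes\bQ$ is positive definite. The transpose of multiplication by a
functor is multiplication by the adjoint functor. Hence $\Lambda\otimes\bQ$ is
semisimple.

The two summands $\Theta$ and $\Psi$ correspond to projective
$\Lambda$-lattices. By Theorem~\ref{local} these lattices are isomorphic at
every prime. Two lattices of the same genus over an order in a semisimple
$\bQ$-algebra have isomorphic $m$-fold sums for some $m\geq1$ \cite{Jac}.

{\bf 2.} The admissible marks extend by Theorem~\ref{extend}. A Galois
automorphism replaces $f_H^\alpha$ with $f_H^{\alpha^t}$, where $t$ is prime to
$|G|$. Since $c_{a,b}^{\,t}=c_{a,b^t}$, it preserves admissibility. So the
common kernel of the admissible marks in $\bB(G)\otimes\bC$ is defined over
$\bQ$.

Let $f$ be an inadmissible mark. The marks are linearly independent, so this
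kernel contains an element $[\Theta]-[\Psi]\in\bB(G)$ on which $f$ is not zero.
By the first part $m\Theta\cong m\Psi$ in $\sM_G$ for some $m$, while
$f(m\Theta)\neq f(m\Psi)$.
\end{proof}

The first corollary says how much of a 2-representation its 2-character sees.

\begin{cor}
Two 2-representations have the same Ganter--Kapranov 2-character if and only
if they are isomorphic in $\bQ\sM_G$.
\end{cor}
\begin{proof}
An isomorphism in $\bQ\sM_G$ gives isomorphisms of the $C_G(a)$-modules
$T_a\otimes\bQ$, so the 2-characters agree. For the converse apply
Theorem~\ref{local} at a prime that does not divide $|G|$, and descend from
$\bQ_\ell$ to $\bQ$ by the Noether--Deuring theorem.
\end{proof}

Recall that a group is {\em cyclic modulo $\ell$} if it has a normal Sylow
$\ell$-subgroup with a cyclic quotient.

\begin{cor}
\label{hypo}
The map $\bB(G)\to K_0(\sM_G)$ is injective if and only if $G$ is cyclic
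modulo some prime. For such a group $G$ the following statements hold.
\begin{enumerate}
\item If $\langle\Theta_1,\ldots,\Theta_r\rangle$ and
$\langle\Psi_1,\ldots,\Psi_s\rangle$ are $G$-stable semiorthogonal
decompositions of one saturated 2-representation into semisimple pieces, then
the 2-representations $\bigoplus_i\Theta_i$ and $\bigoplus_j\Psi_j$ are
equivalent.
\item In Theorem~\ref{algebras} the 2-representations $\Theta_{A/\Rad A}$ and
$\Theta_{B/\Rad B}$ are equivalent.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{main} the map is injective if and only if all marks are
admissible. Let $G$ be cyclic modulo $\ell$. Every subgroup has the form
$H=P\rtimes\langle b\rangle$. The group $M(H)$ is an $\ell$-group, because the
other Sylow subgroups of $H$ are cyclic. So every mark is $\ell$-admissible,
with $a=1$. The two statements follow from Theorems~\ref{extend}
and~\ref{algebras}.

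Conversely, suppose that $f_G^1$ is attached to a triple $(P,a,b)$. Then
$c_{a,b}$ is trivial on $M(G)$. If $G/P\cong\langle a,b\rangle$ were not
cyclic, it would carry a class with $c_{a,b}\neq1$, and we could inflate this
class to $G$.
\end{proof}

Some hypothesis is needed for a statement like the first one: general
semiorthogonal decompositions do not have the Jordan--H\"older property, even
for the trivial group \cite{Kuz}.

\begin{center}
\section{Groups of prime power order}
\label{s5}
\end{center}

In this section $G$ is an $\ell$-group. We show that every saturated
2-representation has a canonical semisimple part.

\begin{theorem}
\label{retract}
To each saturated 2-representation $\sC$ one can attach a 2-representation
$\mathrm{ss}(\sC)$, which depends only on the motive of $\sC$, so that
$$
\mathrm{ss}(\langle\sC_1,\sC_2\rangle)\simeq
\mathrm{ss}(\sC_1)\oplus\mathrm{ss}(\sC_2),\qquad
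\mathrm{ss}(\Theta)\simeq\Theta
$$
for all $G$-stable semiorthogonal decompositions and all 2-representations
$\Theta$. In particular, $\bB(G)$ is a direct summand of the abelian group
$\bS(G)$.
\end{theorem}
\begin{proof}
Let $\Theta$ be irreducible, so that $X$ is transitive. The permutation module
$\bar T_1(\Theta)=kX$ is indecomposable. The only $\ell'$-element of $G$ is
$1$, so by Lemma~\ref{detect} the algebra $\sO\sM_G(\Theta,\Theta)$ has no
nontrivial idempotents. Hence it is local. Its action on the line $(kX)^G$ is a
homomorphism $\sigma$ onto $k$, whose kernel must be the radical.

Let $m_\Theta(\sC)$ be the rank of the pairing
$$
k\sM_G(\Theta,\sC)\times k\sM_G(\sC,\Theta)\longrightarrow k,\qquad
(f,g)\mapsto\sigma(gf).
$$
It is finite by Lemma~\ref{finite}, and it is additive on direct sums in
$\sM_G$. Clearly, $m_\Theta(\Theta)=1$. Suppose that $\Psi$ is irreducible and
$m_\Theta(\Psi)\neq0$. Then $\Theta$ is a summand of the indecomposable object
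$\Psi$ of $\sO\sM_G$, so the two are isomorphic. All marks of $G$ are
$\ell$-admissible. Hence $\Theta$ and $\Psi$ are equivalent by
Theorem~\ref{extend}. It remains to put
$\mathrm{ss}(\sC)=\bigoplus_\Theta m_\Theta(\sC)\,\Theta$, the sum being over
the irreducible 2-representations.
\end{proof}

These constructions are additive, but they give no control over tensor
products. For the basic mark $f_G^1(\Theta)=|X^G|$ there is a canonical
multiplicative extension.

Let $\Ver_\ell$ be the Verlinde category over $\bar\bF_\ell$. Its simple objects
have the Frobenius--Perron dimensions
$$
[j]=\frac{\sin(j\pi/\ell)}{\sin(\pi/\ell)},\qquad 1\leq j\leq\ell-1.
$$
We use the following case of \cite[Theorem 1.1]{CEO}. Suppose that in a
semisimple rigid symmetric tensor category over $\bar\bF_\ell$ the lengths of
the tensor powers of each object grow at most exponentially. Then the category
has a symmetric tensor functor to $\Ver_\ell$, unique up to isomorphism.

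\begin{theorem}
\label{verlinde}
There is a canonical ring homomorphism
$\delta:\bS(G)\to\bZ[2\cos(\pi/\ell)]$ such that $\delta(\Theta)=|X^G|$ for
every 2-representation $\Theta$. Its value on any saturated 2-representation
is a combination of $[1],\ldots,[\ell-1]$ with nonnegative integer
coefficients.
\end{theorem}
\begin{proof}
We follow Jannsen's proof of the semisimplicity of numerical motives
\cite{Jan}, but work modulo $\ell$. An endomorphism $f$ of $\sC$ in $\sM_G$ has
a categorical trace in $R(G)$. Let $t(f)\in\bZ$ be its dimension. Since
$HH_\ast$ is symmetric monoidal, $t(f)$ is the supertrace of $f$ on
$HH_\ast(\sC)$.

Call a morphism $f$ {\em negligible} if $\ell$ divides $t(gf)$ for all $g$ in
the opposite direction. The negligible morphisms form a tensor ideal. The
quotient $\sN$ is a rigid symmetric $\bF_\ell$-linear category with
$\End(\one)=\bF_\ell$. Put $h(\sC)=\dim HH_\ast(\sC)$. The integer valued
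pairing $t(gf)$ has rank at most $h(\sC)h(\sD)$, and reduction cannot increase
the rank. Hence
\begin{equation}
\label{growth}
\dim\sN(\sC,\sD)\leq h(\sC)\,h(\sD).
\end{equation}

Next we claim that $t(f^\ell)\equiv t(f)\pmod\ell$. For $n\geq1$ we can write
$t(f^n)=\sum_i m_i\lambda_i^n$ with distinct $\lambda_i\in\bC^\times$ and
nonzero $m_i\in\bZ$. The series $\sum_n t(f^n)z^n$ is rational and has integer
coefficients. By Fatou's lemma the $\lambda_i$ are algebraic integers.
Therefore $t(f^\ell)\equiv t(f)^\ell\equiv t(f)$, as claimed.

It follows that a nilpotent endomorphism in $\sN$ has trace zero. If $f$ is in
the radical of the finite dimensional algebra $\sN(\sC,\sC)$, then every $gf$
is nilpotent, so $f=0$. Thus all endomorphism algebras of $\sN$ are semisimple.
They stay semisimple over $\bar\bF_\ell$. So the idempotent completion of
$\bar\bF_\ell\otimes\sN$ is a semisimple tensor category
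\cite[Lemma 2]{Jan}. By \eqref{growth} the length of $\sC^{\otimes n}$ is at
most $h(\sC)^{2n}$. We obtain a tensor functor to $\Ver_\ell$. Let
$\delta(\sC)$ be the Frobenius--Perron dimension of the image of $\sC$. This
defines a ring homomorphism with values of the stated form.

Finally, let $\Theta$ be an irreducible 2-representation. If it has degree one,
then it is invertible and $\delta(\Theta)=1$. Otherwise $\ell$ divides $|X|$.
An endomorphism $f$ of $\Theta$ acts on $\bZ X$ by a matrix that commutes with
$G$ and so has a constant diagonal. Its trace $t(f)$ is divisible by $\ell$.
Hence $\Theta$ vanishes in $\sN$ and $\delta(\Theta)=0$.
\end{proof}

For $\ell=2$ and $\ell=3$ the numbers $\delta(\sC)$ are integers.

\begin{center}
\section{Examples of marks}
\label{s6}
\end{center}

Theorem~\ref{extend} allows one to compute admissible marks by cutting and
pasting. For a smooth projective $G$-variety $Z$ write $\widehat f(Z)$ for the
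value of an extended mark on $\Perf(Z)$. Orlov's decompositions \cite{Orl} are
$G$-stable. So for an equivariant vector bundle $\mathcal E$ of rank $r$ and a
smooth $G$-stable subvariety $Z'$ of codimension $c$ we have
$$
\widehat f(\bP(\mathcal E))=r\,\widehat f(Z),\qquad
\widehat f(\mathrm{Bl}_{Z'}Z)=\widehat f(Z)+(c-1)\,\widehat f(Z').
$$
The intermediate varieties need not have exceptional collections.

The extended marks are not Euler characteristics of fixed loci. Let the Klein
four-group $G$ act faithfully on $\bP^1$. The pair $\sO_{\bP^1}$,
$\sO_{\bP^1}(1)$ gives $\mathrm{ss}(\Perf(\bP^1))=\one\oplus\mu$, where
$\mu\in M(G)$ is the nontrivial class. Thus $\widehat f_G^1(\bP^1)=2$, although
$G$ has no fixed points.

The groups in Lusztig's conjecture on base sets \cite{GRR,RW} are, in the
adjoint case, elementary abelian 2-groups, $S_3$, $S_4$ and $S_5$.
Corollary~\ref{hypo} applies to the first two kinds. For $S_4$ the only
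inadmissible marks are the two at $S_4$ itself. For $S_5$ there are seven: two
at each of $S_5$, $A_5$ and $S_4$, and the mark $f_H^1$ at $H=S_3\times S_2$.
The other mark at $S_3\times S_2$ is $3$-admissible: take for $a$ the central
involution and for $b$ a transposition in $S_3$.

The inadmissible marks can be needed even for irreducible 2-representations.
The group $PSL_2(29)$ has two conjugacy classes of subgroups $A_5$ whose
integral permutation modules are isomorphic \cite{Sco}. Decorate the two coset
spaces with trivial cocycles. A subgroup of $A_5$ that supports an admissible
mark is proper, hence cyclic modulo a prime. So by Conlon's theorem the two
2-representations have the same admissible marks. They are inequivalent, yet
suitable multiples of them have isomorphic motives.

We do not know whether such a relation comes from a derived equivalence. We
expect that it does after stabilisation.

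\begin{con}
A mark extends to an additive function on $\bS(G)$ only if it is admissible.
In particular, $\bB(G)\to\bS(G)$ is injective only if $G$ is cyclic modulo a
prime.
\end{con}

\end{document}
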